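\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title{Rays landing together without local connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for two external rays to land at the same point, for every polynomial with connected Julia set. For a suitable critical portrait, rays with the same itinerary land together unless their angles lie in a set of Hausdorff dimension zero. This set is empty if the polynomial is not infinitely renormalizable. The converse holds outside countably many landing points. Siegel, Cremer and parabolic cycles are allowed. A quadratic example shows that the exceptional set cannot be removed.
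\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a monic polynomial of degree $d\ge2$ with connected Julia set $J_f$. The B\"ottcher map defines the external rays $R(\theta)$, $\theta\in\T=\mathbb R/\mathbb Z$, and $f$ sends $R(\theta)$ to $R(\sigma\theta)$, where $\sigma=m_d$ is multiplication by $d$. Rays with rational angles always land. The others land when $J_f$ is locally connected, but may fail to land otherwise. We study the following question.

\begin{enumerate}
\item[(Q)] Can one read off from two angles whether their rays land at a common point?
\end{enumerate}

For postcritically finite polynomials the answer is given by itineraries with respect to a critical portrait \cite{BFH92,Po09}. Zeng \cite{Ze15} extended it to all locally connected Julia sets: rays with the same itinerary land either together or on the boundary of one iterated preimage of a Siegel disk. By \cite{KvS09}, this covers the finitely renormalizable polynomials without indifferent cycles.

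Less is known without local connectivity. Kiwi \cite{Ki04,Ki05} described which \emph{impressions} meet when there is no irrationally indifferent cycle. Blokh, Curry and Oversteegen \cite{BCO11} constructed the finest locally connected model of any connected Julia set. These results group rays into continua, and do not decide whether the continua are points. In degree two, the combinatorial and the actual biaccessible angles have the same Hausdorff dimension \cite[Appendix A]{DuS}. In every degree, Gao \cite{Ga26} recently proved that the dimension of the biaccessible angles is continuous in $f$, by realizing horseshoes of nearly full dimension with landing rays. We are concerned instead with individual pairs of rays.

\subsection{Our results}
A \emph{chord} is the segment of the closed unit disk joining two distinct angles. Two distinct chords \emph{cross} if they meet in the open disk. A chord is \emph{critical} if its endpoints have the same image under $\sigma$. A \emph{critical portrait} $\Theta$ consists of $d-1$ critical chords which do not cross and form no loop. It cuts the open disk into $d$ regions $\Delta_1,\dots,\Delta_d$. Let $I_k$ be the union of the open arcs of $\T$, between endpoints of $\Theta$, that border $\Delta_k$. If the orbit of $\theta$ avoids the endpoints of $\Theta$, its \emph{itinerary} is the sequence $(s_n)$ with $\sigma^n\theta\in I_{s_n}$. ``The same itinerary'' always means that both itineraries are defined and are equal.

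The landing point of a ray with rational angle is a \emph{rational point}. An \emph{edge} is a chord joining the angles of two cyclically consecutive rays at a rational point.

\begin{defi}
A critical portrait is \emph{compatible} with $f$ if none of its chords crosses an edge. It is \emph{adapted} to $f$ if, in addition, any two periodic angles with the same itinerary have rays landing together.
\end{defi}

We call $f$ \emph{infinitely renormalizable} if its iterates have polynomial-like restrictions with connected Julia sets of arbitrarily large period. A continuum is \emph{wandering} if its forward images are pairwise disjoint.

\begin{thm}[Main Theorem]\label{thm:main}
There is a set $E_f\subset\T$ of Hausdorff dimension zero, empty unless $f$ is infinitely renormalizable, with the following property. If two distinct angles have the same itinerary with respect to an adapted critical portrait, then one of the following holds:
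\begin{enumerate}
\item their rays land at the same point;
\item the angles are irrational and the itinerary is eventually periodic;
\item the angles belong to $E_f$, and both rays accumulate in one non-degenerate wandering continuum in $J_f$.
\end{enumerate}
\end{thm}

The portraits used in \cite{Ze15} are adapted: they are compatible by construction, and the condition on periodic angles is a case of the theorem proved there. In that setting (3) is impossible, since a locally connected Julia set contains no non-degenerate wandering continuum \cite[Theorem C]{BL02}, and \cite{Ze15} places the rays of case (2) on the boundaries of Siegel disks and their preimages. Our second result removes case (2) and gives the converse.

\begin{thm}\label{thm:exist}
\begin{enumerate}
\item[(a)] Every $f$ has an adapted critical portrait for which case \textup{(2)} never occurs.
\item[(b)] For every compatible critical portrait there is a countable set $C\subset J_f$ such that any two rays landing at a common point outside $C$ have the same itinerary.
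\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Suppose that $f$ is not infinitely renormalizable, or that $J_f$ is locally connected. Then $f$ has a critical portrait for which any two distinct rays with the same itinerary land at a common point. The converse holds outside countably many landing points.
\end{cor}

For example, for a quadratic polynomial with a Siegel or Cremer fixed point one may take the portrait $\{0,1/2\}$. The corollary then says that there are at most countably many biaccessible points, in agreement with \cite{SZ00,Za00}.

One would like Corollary \ref{cor} to hold for all connected Julia sets. It does not.

\begin{thm}\label{thm:example}
There is a quadratic polynomial with connected Julia set which has exactly one compatible critical portrait, and two distinct angles with the same itinerary, one of whose rays does not land.
\end{thm}

We do not know whether, in case (3), both rays can land but at different points.

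\subsection{Outline of the paper}
Section \ref{sec:ends} sets up puzzles and their ends; this refines Kiwi's study of rational laminations \cite{Ki01}. Section \ref{sec:shrink} shows that a wandering end carrying two angles with disjoint orbits shrinks to a point. The analytic input is the theorem of Kozlovski--van Strien and Qiu--Yin. The point to overcome is that the orbit may approach periodic ends with indifferent dynamics which touch the boundaries of the pieces. Section \ref{sec:closing} proves a closing lemma for chords, and Section \ref{sec:portraits} treats critical portraits. Theorems \ref{thm:main} and \ref{thm:exist} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

\section{Puzzles and ends}\label{sec:ends}

A \emph{hole} of a closed set $A\subset\T$ is a component of $\T\setminus A$. A chord is \emph{periodic} if its endpoints are. It is a \emph{leaf} if its two rays land at a common point. Leaves with different landing points are disjoint.

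A rational point $z$ is preperiodic. Finitely many rays land at it, all rational, and they are all periodic with the same period if one of them is periodic \cite[\S18]{Mi06}. They divide the plane into \emph{sectors}, and their angles divide $\T$ into the \emph{holes at $z$}. If $(a,b)$ is a hole at $z$, then $(\sigma a,\sigma b)$ is a hole at $f(z)$. Here $(t,t)$ means $\T\setminus\{t\}$.

\subsection{Ends}
A \emph{marked set} is a non-empty, finite, forward invariant set $Z$ of rational points. Put $Z_n=f^{-n}(Z)$; the points of these sets are the \emph{vertices}. Let $G$ be the Green function. A \emph{piece} of depth $n$ is a component of $\{G<d^{-n}\}$ minus $Z_n$ and the rays landing in $Z_n$. Pieces are simply connected, and any two are nested or disjoint. Each piece of depth $n+1$ is mapped properly onto a piece of depth $n$.

The angles of the rays meeting a piece $Y$ form finitely many open arcs, the \emph{arcs of $Y$}. Let $A(Y)$ be the closure of their union. Every hole of $A(Y)$ is bounded by an edge. If $f|_Y$ has degree $\delta$, then $\sigma$ maps the arcs of $Y$ onto those of $f(Y)$, going $\delta$ times around in cyclic order.

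An \emph{end} $e$ is a nested sequence of pieces $Y_n(e)$ of depths $n\ge0$. We say that these pieces contain $e$. The ends form a compact space in which pieces are open and closed, and $f$ acts continuously on it. An end is \emph{wandering} if its orbit is infinite. Put
\[
A(e)=\bigcap_nA(Y_n(e)),\qquad K(e)=\bigcap_n\ol{Y_n(e)}.
\]
Then $K(e)$ is a full continuum, $\sigma A(e)=A(fe)$ and $f(K(e))=K(fe)$. Rays with angles in $A(e)$ accumulate only in $K(e)$.

The degree of $f$ on $Y_n(e)$ is eventually a constant $\delta(e)$. The end is \emph{critical} if $\delta(e)>1$, that is, if some critical point lies in all its pieces. Counting degrees gives:
\begin{equation}\label{eq:only}
\parbox{0.84\textwidth}{if $\deg f|_{Y_N(e)}=\delta(e)$ and $n\ge N$, then $Y_n(e)$ is the only piece in $Y_N(e)$ that is mapped onto $Y_{n-1}(fe)$.}
\end{equation}
A \emph{one-sided angle} $t^+$ or $t^-$ is the germ of $\T$ just after or just before $t$. It belongs to exactly one end, and $A(e)$ consists of the $t$ for which $t^+$ or $t^-$ belongs to $e$. Each one-sided angle of $fe$ has exactly $\delta(e)$ preimages in $e$. Both sides of an irrational angle $\theta$ belong to the same end $e_Z(\theta)$.

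An end \emph{touches} a vertex $z$ if $z\in K(e)$. Such ends correspond bijectively to the sectors at $z$. Hence the set $\mc T_n$ of ends touching $Z_n$ is finite and forward invariant. The eventual period of an end touching $z$ is at most that of the rays at $z$. A piece of depth $m>n$ that contains no end of $\mc T_n$ is compactly contained in a piece of depth $n$. For $e\ne e'$, the sets $K(e)$ and $K(e')$ can meet only at vertices.

A hole of $A(e)$ is a \emph{limit hole} if it meets every $A(Y_n(e))$. Any other hole is a hole of some $A(Y_n(e))$, and so is bounded by an edge.

\begin{lem}\label{lem:holes}
The map $\sigma|_{A(e)}$ extends to a continuous monotone circle map $g_e$ of degree $\delta(e)$, which agrees with $\sigma$ on $A(Y_n(e))$ for large $n$. It takes each hole of $A(e)$ to a point or to a hole of $A(fe)$, and each limit hole to a limit hole.
\end{lem}
\begin{proof}
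Fix $Y=Y_n(e)$ with $\deg f|_Y=\delta(e)$. Let $g_e=\sigma$ on $A(Y)$. Map each hole of $A(Y)$ affinely onto the corresponding hole of $A(f(Y))$, or to a point if the two neighbouring image arcs are adjacent. Let $H$ be a hole of $A(e)$. If the interior of $g_e(H)$ met $A(fe)$, a one-sided angle of $fe$ would have a preimage in $Y$ based at a point of $H$. But all its preimages in $Y$ belong to $e$. Finally, a limit hole meets an arc of every $Y_m(e)$, so its image meets an arc of every $Y_m(fe)$.
\end{proof}

\begin{lem}\label{lem:limit}
A periodic chord which is a limit of leaves with pairwise distinct landing points is a leaf.
\end{lem}
\begin{proof}
Let $ab$ be the chord, with $a$ and $b$ fixed by $\sigma^q$. The approximating leaves are pairwise disjoint, so they do not cross $ab$. We may assume that they are $u_k=a_kb_k$ with $a_k\downarrow a$ and $b_k\uparrow b$. Let $S_k$ be the union, over $j>k$, of the plane strips between the ray pairs of $u_k$ and $u_j$. These simply connected domains decrease and have empty intersection. Fix $k$ so large that $S=S_k$ contains no critical value of $f^q$.

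Let $h$ be the inverse branch of $f^q$ on $S$ which takes $R(a+t)$ to $R(a+d^{-q}t)$ for small $t>0$. It takes $R(b-t)$ to $R(b'-d^{-q}t)$ for some preimage $b'$ of $b$. The leaf $h(u_j)$ crosses at most one of the $u_i$, so $b'=b$. Thus $h(S)\subset S$, and each $S_j$ contains $h^n(S)$ for large $n$. Hence all limits of the normal family $(h^n)$ are constant.

Take $w\in R(a_{k+1})$ and $w'\in R(b_{k+1})$. In the hyperbolic metric of the basin of infinity, $h^n(w)$ and $h^n(w')$ stay at bounded distance from $R(a)$ and $R(b)$, while their potentials tend to zero. So they converge to the landing points of these rays, which therefore coincide.
\end{proof}

\subsection{Periodic ends}
Consider a cycle of ends $e_0,\dots,e_{p-1}$, indexed modulo $p$. Write $A_i=A(e_i)$, $\delta_i=\delta(e_i)$, $g_i=g_{e_i}$ and $D=\prod\delta_i$. Since $\sum(\delta_i-1)\le d-1$, we have $D\le2^{d-1}$. The cycle is \emph{critical} if $D>1$.

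\begin{lem}\label{lem:periodic}
\begin{enumerate}
\item $\dim_HA_i\le\log D/(p\log d)$, and $A_i$ is finite if and only if $D=1$.
\item The endpoints of a hole of $A_i$ are rational. If they are periodic, their rays land together. Limit holes are preperiodic.
\item If $D=1$, all angles in $A_i$ are periodic and their rays land together.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For large $n$, the piece $Y_{n+p}(e_i)$ has $D$ times as many arcs as $Y_n(e_i)$, and they are $d^p$ times shorter. This gives the bound, and finiteness when $D=1$. If $D>1$, every point of $A_i$ has at least $D$ preimages in $A_i$ under $\sigma^p$, so $A_i$ is infinite.

(2) Only limit holes need attention. Their images are holes, the length of a hole shorter than $1/d$ is multiplied by $d$, and only finitely many holes are not that short. So limit holes are preperiodic. A chord bounding a limit hole is a limit of distinct edges, and Lemma \ref{lem:limit} applies.

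(3) The map $\sigma^p$ permutes the finite set $A_i$. Apply (2) to each hole.
\end{proof}

\begin{lem}\label{lem:psi}
For a critical cycle there are continuous monotone degree one maps $\psi_i:\T\to\T$, constant on each hole of $A_i$, with $\psi_{i+1}\circ g_i=m_{\delta_i}\circ\psi_i$. Moreover:
\begin{enumerate}
\item $\psi_i$ is injective on the irrational angles of $A_i$, and takes them to irrational angles;
\item if $y$ is periodic under $m_D$, the angles in $A_i\cap\psi_i^{-1}(y)$ are periodic and their rays land together.
\end{enumerate}
\end{lem}
\begin{proof}
Choose lifts $\wt g_i$ and let $\wt\psi_i$ be the uniform limit of $(\delta_i\cdots\delta_{i+k})^{-1}\wt g_{i+k}\circ\dots\circ\wt g_i$. This gives the functional equation. Holes are collapsed, because all their images have length at most one.

Let $J=\psi_i^{-1}(y)$ with $y$ of period $q$. The composition $h$ of $pq$ consecutive maps $g_j$ sends the arc $J$ monotonically to itself, and $h=\sigma^{pq}$ on $A_i$. Every orbit of $h$ in $J\cap A_i$ converges. As $\sigma$ is expanding, it lands on a fixed point. Suppose that $x\in J\cap A_i$ is not fixed but $x'=h(x)$ is. Then $h$ is constant between $x$ and $x'$. This arc therefore contains only finitely many points of $A_i$ and no limit hole. So a chain of edges joins $x$ to $x'$, which forces $x$ to be periodic, a contradiction. Thus $J\cap A_i$ is a finite set of periodic angles, and Lemma \ref{lem:periodic}(2) gives (2).

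By (2), an angle of $A_i$ with rational image is rational. A non-degenerate fiber cannot lie in $A_i$, since its iterates would cover $\T$. So it contains a hole, and its image is rational by Lemma \ref{lem:periodic}(2). This gives (1).
\end{proof}

\subsection{Enlarging the marked set}
If $Z\subset Z'$, each end for $Z'$ \emph{refines} a unique end for $Z$. A critical cycle for $Z$ is \emph{stable} if, for every $Z'\supset Z$, it is refined by a cycle $(e_i')$ with the same period and the same degrees.

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item There is a marked set $Z^*$ with the following property. If $(C_Z)_{Z\supset Z^*}$ are critical cycles of bounded period that refine one another, then they all have the same period and degrees. In particular $C_{Z^*}$ is stable.
\item For a stable cycle, $\psi_i(A(e_i'))=\T$. Hence $\psi_i$ is constant on any arc whose interior misses $A(e_i')$. In particular, it takes equal values at two angles whose rays land at the same rational point.
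\end{enumerate}
\end{lem}
\begin{proof}
(1) The cycles $C_Z$ have a critical point $c$ in common, and $c$ determines them. As $Z$ grows, the period cannot decrease, and once it is constant the degrees cannot increase. So both become constant. Choose $Z^*$ beyond this stage for each of the finitely many possible $c$.

(2) The degrees agree, so all preimages in $e_i$ of a one-sided angle of $e_{i+1}'$ belong to $e_i'$. Thus the non-empty closed set $\psi_i(A(e_i'))$ is backward invariant under $m_D$, and equals $\T$. For the last assertion, put the rational point in $Z'$.
\end{proof}

Let $\theta$ be irrational. If $e_Z(\theta)$ is preperiodic, it falls into a critical cycle, by Lemma \ref{lem:periodic}(3). So $\theta$ has exactly one of three types:
\begin{enumerate}
\item[(W)] $e_Z(\theta)$ is wandering for some $Z$;
\item[(R)] $e_Z(\theta)$ is preperiodic for all $Z$, with unbounded eventual periods;
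\item[(S)] $e_Z(\theta)$ is preperiodic for all $Z$, with bounded eventual periods. Then $e_{Z^*}(\theta)$ falls into a stable cycle.
\end{enumerate}
We define $E_f$ as the set of angles of type (R), and put
\[
[\theta]=\bigcap_ZA(e_Z(\theta)),\qquad K(\theta)=\bigcap_ZK(e_Z(\theta)).
\]
An irrational angle $\theta'\ne\theta$ lies in $[\theta]$ if and only if the chord $\theta\theta'$ crosses no edge.

We use two published results here. By \cite[Theorem B]{BOPT16}, a full continuum $K$ invariant under a polynomial $F$ is the filled Julia set of a polynomial-like restriction of $F$ if it is a component of $F^{-1}(K)$ and contains the immediate basins of its attracting and parabolic points. By \cite{Ki02}, a finite set $A\subset\T$ has at most $2^d$ points if the sets $\sigma^nA$ have pairwise disjoint convex hulls and $\sigma$ is injective and preserves cyclic order on each of them.

\begin{lem}\label{lem:E}
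\begin{enumerate}
\item $\dim_HE_f=0$. If $E_f\ne\emptyset$, then $f$ is infinitely renormalizable.
\item If $\theta$ has type \textup{(W)} or \textup{(R)}, then $K(\theta)$ is a wandering continuum in $J_f$ \textup{(}possibly a point\textup{)}, and $[\theta]$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For every $p_0$, the set $E_f$ is covered by countably many iterated preimages of sets $A(e)$, with $e$ of period at least $p_0$. Lemma \ref{lem:periodic}(1) gives the dimension.

If $E_f\neq\emptyset$, there are critical cycles of arbitrarily large period $p$, for marked sets containing all parabolic cycles and all rational critical points. For large $p$ the cycle touches none of these points. Let $e$ be an end in the cycle and $F=f^p$. The set $F^{-1}(K(e))$ is the union of the $K(e')$ with $Fe'=e$. If $e'\ne e$ and $K(e')$ meets $K(e)$, they meet at a vertex at which $F$ identifies two sectors. This vertex is critical for $F$, which we have excluded. So $K(e)$ is a component of $F^{-1}(K(e))$. It contains no parabolic periodic point, and it contains every bounded Fatou component that it meets. By \cite{BOPT16}, it is the filled Julia set of a polynomial-like restriction of $F$.

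(2) The set $K(\theta)$ contains no rational point, since otherwise $e_Z(\theta)$ would be preperiodic with bounded eventual period. The same holds for the iterates of $\theta$, and so their classes consist of irrational angles. For $m\ne n$, some $Z$ puts $\sigma^m\theta$ and $\sigma^n\theta$ in different ends. Hence the continua $K(\sigma^n\theta)$ are pairwise disjoint, and so are the convex hulls of the $[\sigma^n\theta]$. Since Fatou components are preperiodic, $K(\theta)\subset J_f$.

For large $n$, $K(\sigma^n\theta)$ contains no critical point, so $\sigma^n\theta$ lies in a non-critical end for some $Z$. Then $\sigma$ is injective on $[\sigma^n\theta]$ and preserves cyclic order there. By \cite{Ki02} these classes are finite, and hence so is $[\theta]$.
\end{proof}

\section{Wandering ends}\label{sec:shrink}

The following theorem is due to Kozlovski--van Strien \cite{KvS09} and Qiu--Yin \cite{QY09}. In this form it is a special case of \cite[Theorem C]{DrS22}.

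\begin{thm}\label{thm:box}
Let $\mc U$ and $\mc V$ each be a finite union of Jordan domains with disjoint closures, and let $\ol{\mc U}\subset\mc V$. Let $F$ map each component of $\mc U$ holomorphically and properly onto a component of $\mc V$. Then every component of the non-escaping set of $F$ which is not eventually periodic is a point.
\end{thm}

Fix a marked set. An end is \emph{wild} if it falls into a critical cycle. It is \emph{bad} if it is wild and touches a vertex. Images of bad ends are bad. We write $\omega(e)$ for the limit set of the orbit of $e$ in the space of ends. First-entry arguments like Step 1 below are standard; see \cite{QY09,RY22,Ze26}.

\begin{prop}\label{prop:end}
If $e$ is wandering and $\omega(e)$ contains an end that is not bad, then $K(e)$ is a point.
\end{prop}
\begin{proof}
\emph{Case 1: $\omega(e)$ contains no periodic end.} Then the orbit closure of $e$ is disjoint from $\mc T_0$. So for some $L$, every piece of depth $L$ meeting this orbit closure is compactly contained in a piece of depth $0$. Let $\mc U_0$ be the union of these pieces of depth $L$. In each piece $Y$ of depth $0$, choose a smooth Jordan domain, compactly contained in $Y$, which contains $\ol{\mc U_0}\cap Y$ and the critical values of $f^L$ in $Y$. Let $\mc V$ be the union of these domains, and put $\mc U=\mc U_0\cap f^{-L}(\mc V)$.

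The map $f^L:\mc U\to\mc V$ satisfies the hypotheses of Theorem \ref{thm:box}. Its non-escaping set contains $K(e)$ and avoids the boundaries of all pieces. Hence $K(e)$ is a component of this set. It is not eventually periodic, so it is a point.

\smallskip
\emph{Case 2: $\omega(e)$ contains a periodic end $q$.} Let $\mc P$ be the union of the orbits of $q$ and of all wild critical ends. It is finite and forward invariant.

We first find $y\in\omega(e)\setminus\mc P$ which is not bad. Start with an end $y_0\in\omega(e)$ that is not bad. Suppose that it is periodic, and let $t_m$ be the first time at which the orbit of $e$ enters a piece of depth $m$ containing an end of the cycle of $y_0$. Then $t_m\to\infty$. Any limit of $f^{t_m-1}e$ is mapped into the cycle, and by \eqref{eq:only} and the minimality of $t_m$ it is not in the cycle. So we may assume that $y_0$ is not periodic. As $f(\omega(e))=\omega(e)$, it has an infinite backward orbit in $\omega(e)$. This orbit consists of distinct ends that are not bad, and one of them lies outside $\mc P$.

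Say that $Y_n(x)$ is \emph{settled} if every critical point in it lies in all pieces of $x$. This holds for large $n$. Choose $M$ so that, for $x\in\mc P$, the piece $Y_M(x)$ is settled and does not contain $y$. Let $\mc B$ be the set of bad ends in $\mc T_M$. Choose $M'>M$ so that $Y_{M'}(x)$ is settled for $x\in\mc T_M$, and does not contain $y$ for $x\in\mc B$. Put
\[
U=\bigcup_{x\in\mc P}Y_M(x)\ \cup\ \bigcup_{x\in\mc B}Y_{M'}(x).
\]
Since $y$ is outside $U$, the orbit of $e$ is outside $U$ infinitely often.

\emph{Step 1. There are $N_0$ and arbitrarily large $t$ such that $f^te$ is outside $U$ and $f^t:Y_{M+t}(e)\to Y_M(f^te)$ has degree at most $N_0$.}

For large $m$, let $s$ be the first time with $f^se$ in $Y_m(q)$. Let $t$ be the first later time with $f^te$ outside $U$. Then $t>s+m-M$. Put $W_j=Y_{M+t-j}(f^je)$.

For $j\le s$ we have $W_j\subset Y_{m+s-j}(f^je)$, and the latter pieces are pairwise disjoint by the minimality of $s$. So these steps contribute a factor of at most $2^{d-1}$ to the degree.

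For $s<j\le t-(M'-M)$, the piece $W_j$ has depth at least $M'$. So it lies in one of the settled pieces forming $U$, say that of $x$. If $W_j$ contained a critical point, then $x$ would be a critical end contained in $W_j$, and $x\in\mc P$. Then $W_t$ would contain an end of $\mc P$, and $f^te$ would lie in $U$. So these steps are univalent. The remaining steps contribute at most $d^{M'-M}$.

\emph{Step 2. There is $\mu>0$ such that every wandering end $x$ outside $U$ has a piece $Y_k(x)\Subset Y_M(x)$ with $\operatorname{mod}(Y_M(x)\setminus\ol{Y_k(x)})\ge\mu$.}

Choose $L>M'$ so that, for each $x'\in\mc T_M$, the piece $Y_L(x')$ contains no other end of $\mc T_{M'}$. If $x$ lies in none of these pieces, then $Y_L(x)\Subset Y_M(x)$, and there are finitely many such pairs.

Otherwise $x$ lies in $Y_L(x')$ with $x'\in\mc T_M\setminus\mc B$. Let $j\ge0$ be maximal with $x$ in $Y_{L+j}(x')$. By \eqref{eq:only}, $Y_{L+1}(f^jx)$ lies in $Y_L(f^jx')$ but does not contain $f^jx'$. Hence $Y_{L+1}(f^jx)\Subset Y_{M'}(f^jx')$, and again there are finitely many such pairs. As $x'$ is not wild, its orbit passes through each critical end at most once. So $f^j:Y_{M'+j}(x')\to Y_{M'}(f^jx')$ has degree at most $2^{d-1}$. Pulling back by this map proves Step 2.

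Together the two steps give annuli $Y_n(e)\setminus\ol{Y_{n'}(e)}$ of modulus at least $\mu/N_0$, with $n$ arbitrarily large. Infinitely many of them are disjoint, and Gr\"otzsch's inequality shows that $K(e)$ is a point.
\end{proof}

\begin{prop}\label{prop:wandering}
Let $\theta$ have type \textup{(W)}. Suppose that some $\theta'\in[\theta]$ satisfies $\sigma^n\theta'\ne\sigma^n\theta$ for all $n\ge0$. Then $K(\theta)$ is a point.
\end{prop}
\begin{proof}
Choose $Z$ so that $e=e_Z(\theta)$ is wandering. Let $\ell_n$ be the chord joining $\sigma^n\theta$ and $\sigma^n\theta'$; both angles are irrational. Short chords grow under $\sigma$. So along some sequence $n_k$, the chords $\ell_{n_k}$ converge to a chord $v$ and the ends $f^{n_k}e$ converge to an end $y$. The endpoints of $v$ lie in $A(y)$. If $y$ is not bad, Proposition \ref{prop:end} applies.

Suppose that $y$ is bad. Since $f^{n_k}e\ne y$, each $\ell_{n_k}$ has both endpoints in one hole of $A(y)$. These chords are not short, so we may assume that it is always the same hole $H$. Then $v$ joins the endpoints of $H$, and $H$ is a limit hole.

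As $y$ is wild, all the sets $A(f^jy)$ are infinite. By Lemmas \ref{lem:holes} and \ref{lem:periodic}(2), the images of $H$ are limit holes with distinct endpoints, and they are eventually periodic. After adding a constant to all $n_k$, we may therefore assume that $y$ and $H$ are periodic. Then $v$ is a leaf, by Lemma \ref{lem:periodic}(2).

Let $Z'$ be the union of $Z$ and the cycle of the landing point of $v$. The end $e'=e_{Z'}(\theta)$ is wandering. If $y'$ is a limit point of $f^{n_k}e'$, then $A(y')\subset A(y)\cap\ol H$, which is finite. So $y'$ is not wild, and Proposition \ref{prop:end} applies to $e'$.
\end{proof}

\section{A closing lemma for chords}\label{sec:closing}

Let $D\ge2$ and $\tau=m_D$. In this section $\mc L$ is a non-empty countable family of pairwise disjoint chords with irrational endpoints. We assume that $\tau$ maps chords of $\mc L$ to chords of $\mc L$, and that each chord of $\mc L$ is the image of $D$ chords of $\mc L$. Let $\ol{\mc L}$ be the closure of $\mc L$ among chords. The results are combinatorial relatives of the fixed point theorems in \cite{BFMOT13}.

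Suppose that distinct chords of $\mc L$ converge to a chord $ab$. They do not cross it, and at most two of them meet it. So a subsequence lies on one side, say with endpoints $a_k\downarrow a$ and $b_k\uparrow b$. If $\tau^na=\tau^nb=t$, their images under $\tau^n$ are nested short chords surrounding $t$.

\begin{lem}\label{lem:sink}
Let $W$ be the closed region on one side of a chord of $\mc L$, or between two such chords. Suppose that $T=\tau^n$ moves each boundary chord of $W$ to the side containing $W$. Then $W$ contains a periodic chord of $\ol{\mc L}$.
\end{lem}
\begin{proof}
Give each $u\in\mc L$ an arrow pointing to the side that contains $Tu$. Exhaust $\mc L$ by finite families $\mc L_k$, where $\mc L_0$ consists of the boundary chords of $W$, and $\mc L_{k+1}$ contains $\mc L_k$ and its preimages under $T$. A \emph{gap} of $\mc L_k$ is the closure of a complementary region in the disk. The angles of a gap of $\mc L_{k+1}$ are mapped by $T$ into a single gap of $\mc L_k$.

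A finite tree with oriented edges has a sink. So there are nested gaps $W=W_0\supset W_1\supset\cdots$ of $\mc L_0,\mc L_1,\dots$ all of whose boundary arrows point inward. The angles of $W_{k+1}$ are mapped into $W_k$. Indeed, any other gap of $\mc L_k$ lies beyond a boundary chord of $W_{k+1}$, whose arrow would then point outward. Thus $B=\T\cap\bigcap W_k$ satisfies $T(B)\subset B$.

The set $B$ is not a single point. Otherwise that point would be fixed, and the short boundary chord of $W_k$ surrounding it would be moved outward.

Call a chord bounding a hole of $B$ a \emph{side}. Sides exist, and they belong to $\ol{\mc L}$. No chord of $\mc L$ separates two points of $B$, so every chord of $\ol{\mc L}$ with endpoints in $B$ is a side. No side is collapsed by $T$ to a point $t$: it would be a limit of distinct chords of $\mc L$, whose images would separate $t$ from another point of $B$. Hence $T$ maps sides to sides. Short sides grow, and there are finitely many long ones. So some side is periodic.
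\end{proof}

\begin{prop}\label{prop:closing}
The family $\ol{\mc L}$ contains infinitely many periodic chords.
\end{prop}
\begin{proof}
Suppose not. Fix $u\in\mc L$, and let $\Omega$ be the set of chords that are limit points of its orbit. It is non-empty, since short chords grow. Let $v=ab\in\Omega$, and let $S$ be the set of chords of $\mc L$ joining $(a,a+\epsilon)$ to $(b-\epsilon,b)$. Take $\epsilon$ so small that these two arcs contain no endpoint of a periodic chord of $\ol{\mc L}$. Order $S$ increasingly toward $v$, and call this direction forward. By Lemma \ref{lem:sink},
\begin{equation}\label{eq:forward}
\text{if $x<y$ in $S$ and $\tau^k$ moves $x$ forward, then it moves $y$ forward.}
\end{equation}

We claim that there are no $x,y,y'\in S$ with $y=\tau^mx>x$ and $y'=\tau^ny<y$. Suppose there were. If $\tau^{km}$ moves $x$ forward, it moves $y$ forward, and so $\tau^{(k+1)m}$ moves $x$ forward. If $\tau^{kn}$ moves $y$ backward, it moves $y'$ backward, and so $\tau^{(k+1)n}$ moves $y$ backward. By induction, $\tau^{mn}$ moves $x$ forward and $y$ backward, contrary to \eqref{eq:forward}.

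Consequently, if the orbit of $u$ accumulates on $v$ within $S$, its visits to $S$ are eventually increasing and converge to $v$. The same holds on the other side of $v$. So $v$ is isolated in $\Omega$. Also $v$ is not periodic, since nearby chords of $S$ would be moved backward within $S$.

Hence $\Omega$ has only finitely many chords longer than any given length. The image of a chord of $\Omega$ is a chord of $\Omega$ or a point. Since none is periodic, some chord of $\Omega$ is collapsed to a point $t$. The orbit of $u$ then contains nested chords shrinking to $t$, with later ones inside earlier ones. Lemma \ref{lem:sink} gives arbitrarily short periodic chords in $\ol{\mc L}$, a contradiction.
\end{proof}

\section{Critical portraits}\label{sec:portraits}

Let $\Theta$ be a critical portrait, and put $B_k=\ol{\Delta_k}\cap\T$. The total length of $I_k$ is $1/d$. On $B_k$ the map $\sigma$ weakly preserves cyclic order, and it identifies only endpoints of $\Theta$. Let $I_k^+$ be $I_k$ together with the initial endpoints of its arcs. These sets partition $\T$, and $\sigma:I_k^+\to\T$ is bijective. They define the \emph{right itinerary} of every angle. Two chords, each with endpoints of equal right itinerary, are disjoint if these two itineraries differ.

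\subsection{Itineraries and edges}
\begin{lem}\label{lem:arc}
Let $\theta,\theta'$ be two angles of $I_k$, or two irrational angles of $I_k^+$. Let $ab$ be a chord with rational endpoints that crosses no chord of $\Theta$. If $(a,b)$ contains $\theta'$ but not $\theta$, then $ab$ meets $\Delta_k$ and lies in $\ol{\Delta_k}$. Moreover $\sigma a\ne\sigma b$, and $(\sigma a,\sigma b)$ contains $\sigma\theta'$ but not $\sigma\theta$.
\end{lem}
\begin{proof}
Either $ab$ crosses $\theta\theta'$, whose interior lies in $\Delta_k$, or it has the endpoint $\theta\in I_k$. So it meets $\Delta_k$, and hence lies in $\ol{\Delta_k}$. On the set $\{a,b,\theta,\theta'\}\subset B_k$, neither $\theta$ nor $\theta'$ has the same image as another point. The rest follows from the preservation of cyclic order.
\end{proof}

\begin{lem}\label{lem:same}
Let $\Theta$ be compatible.
\begin{enumerate}
\item Irrational angles $\theta,\theta'$ with the same right itinerary satisfy $\theta'\in[\theta]$.
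\item If $\theta$ is rational and $\theta'$ has the same itinerary, then $\theta'$ is rational. If $\Theta$ is adapted, their rays land together.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), suppose that $\theta\theta'$ crosses an edge. In (2), suppose that $R(\theta')$ does not land together with $R(\theta)$. In both cases, possibly after exchanging the two angles in (1), a hole $(a,b)$ at a rational point $z$ contains $\theta'$ but not $\theta$. In (2) we take for $z$ the landing point of $R(\theta)$, and $a=b=\theta$ is possible.

By Lemma \ref{lem:arc} (trivially, if $a=b$), the hole $H_n=(\sigma^na,\sigma^nb)$ at $f^n(z)$ contains $\sigma^n\theta'$ but not $\sigma^n\theta$, and it determines the $n$th symbol of the itinerary. So for large $n$ both $H_n$ and the itinerary are periodic, with a common period $q$. The map $\sigma^q$ fixes $\sigma^na$, and preserves cyclic order on the set formed by this point and the angles $\sigma^{n+jq}\theta'\in H_n$, $j\ge0$. These angles therefore form a monotone sequence. It converges, so it is eventually constant, and $\theta'$ is rational.

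This proves (1) and the first assertion of (2). In (2), for large $n$ we have also found periodic angles $\sigma^n\theta$, $\sigma^n\theta'$ with the same itinerary and different landing points. This is impossible if $\Theta$ is adapted.
\end{proof}

Part (2) of the next proposition is close to the results on wandering cut continua in \cite{BCO11,BCLOS16}.

\begin{prop}\label{prop:stable}
Let $e$ belong to a stable cycle, and let $\ell$ be a chord with irrational endpoints in $A=A(e)$.
\begin{enumerate}
\item If its endpoints have the same itinerary with respect to an adapted portrait, then this itinerary is eventually periodic.
\item If $\ell$ is a leaf, its landing point is preperiodic or is eventually mapped to a critical point.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p$, $D$ and $\psi$ be as in Lemma \ref{lem:psi}, and put $\tau=\sigma^p$. Suppose that (1) or (2) fails. We construct a countable family $\mc L\ni\ell$ of pairwise disjoint chords with irrational endpoints in $A$, invariant under $\tau$, in which every chord has $D$ preimages.

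For (1), let $\mc L$ consist of the chords $u$ with endpoints in $A$ of equal right itinerary, such that $\tau^iu=\tau^j\ell$ for some $i,j$. An endpoint of $u$ has $D$ preimages in $A$. Each shares its right itinerary with exactly one preimage of the other endpoint, and this lies in $A$ by Lemma \ref{lem:same}(1). As the itinerary of $\ell$ is not eventually periodic, distinct chords of $\mc L$ have distinct right itineraries. So they are disjoint.

For (2), start with the leaves $\tau^j\ell$, whose landing points are distinct and not critical for $f^p$. Pull them back successively by $f^p$. At a point of local degree $m>1$, the landing rays cover those at the image point $m$ times in cyclic order. So finitely many disjoint leaves at the image have $m$ pairwise disjoint systems of lifts, and we take these. None of the resulting leaves crosses an edge, so each has both endpoints in $A$ or neither. Let $\mc L$ consist of those with endpoints in $A$. Each landing point carries finitely many of them.

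By Lemma \ref{lem:psi}(1), Proposition \ref{prop:closing} applies to $\psi(\mc L)$. So infinitely many chords $v$ are limits of distinct chords of $\mc L$ and have endpoints with distinct periodic images under $\psi$. These chords $v$ are periodic, by Lemma \ref{lem:psi}(2).

In case (1), for all but finitely many $v$ the orbits of the endpoints avoid the endpoints of $\Theta$. By continuity the two endpoints then have the same itinerary, so $v$ is a leaf. In case (2), $v$ is a leaf by Lemma \ref{lem:limit}. Either conclusion contradicts Lemma \ref{lem:stable}(2).
\end{proof}

\subsection{Existence of adapted portraits}
We treat each stable cycle, whatever its dynamics, in the way that \cite{Po09,Ze15} treat a cycle of attracting Fatou components.

\begin{prop}\label{prop:exist}
There is an adapted critical portrait with the following property:
\begin{enumerate}
\item[($*$)] for every stable cycle of $Z^*$ and every $i$, two angles with the same itinerary have the same image under $\psi_i$.
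\end{enumerate}
\end{prop}
\begin{proof}
\emph{Construction.} For a stable cycle, let $b_{i,j}$ be the last point, in the positive direction, of the arc $\psi_i^{-1}(j/\delta_i)$, where $0\le j<\delta_i$. Put $a_i=b_{i,0}$. By Lemma \ref{lem:stable}(2), $b_{i,j}^+$ belongs to the refinement $e_i'$ for every $Z\supset Z^*$. These are the preimages of $a_{i+1}^+$ in $e_i'$.

Take $Z\supset Z^*$, and take $n\geq1$ so large that each piece of depth $n$ containing a critical point belongs to a critical end and has the degree of that end. In each such piece $Y$, choose a one-sided angle $t^+$ of $f(Y)$, and join its preimages in $Y$, in cyclic order, by a path of $\deg f|_Y-1$ chords. For the pieces of the ends $e_i'$ use the path $b_{i,0},b_{i,1},\dots,b_{i,\delta_i-1}$. At each critical point $c\in Z_n$, join in the same way the preimages at $c$ of one ray landing at $f(c)$.

This gives $d-1$ critical chords, which cross neither each other nor any edge at a point of $Z_n$. They form no loop. Indeed, a loop through a chord chosen in $Y$ would have to leave and return through the two endpoints of one hole $(a,b)$ of $A(Y)$. But $a^+$ is not in $Y$, so $a$ was not chosen.

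Let $Z$ increase through all rational points, and take a subsequential limit $\Theta$ of these portraits. Each of the $d$ regions keeps arcs of total length $1/d$, so the limit chords are distinct and form no loop. Thus $\Theta$ is a compatible critical portrait, and it contains the paths through the $b_{i,j}$.

\emph{Property $(*)$.} Let $\wt\psi_i:[a_i,a_i+1]\to[0,1]$ be the lift of $\psi_i$. Suppose that $\theta,\theta'$ have the same itinerary and $\wt\psi_i(\theta)\ne\wt\psi_i(\theta')$. Their orbits avoid the $b_{i,j}$, so they lie in one arc $(b_{i,j},b_{i,j+1})$, where $b_{i,\delta_i}=a_i+1$. The map $g_i$ takes the closure of this arc monotonically onto $[a_{i+1},a_{i+1}+1]$.

Let $t$ be $\theta$ or $\theta'$. If $t\in A_i$, then $\sigma t=g_i(t)$. Otherwise $t$ lies in a hole $H$ of $A_i$ that does not contain the other angle. The chord bounding $H$ has rational endpoints, and is an edge or a limit of edges. So Lemma \ref{lem:arc} shows that $\sigma t$ lies in the hole $g_i(H)$. In both cases
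\[
\wt\psi_{i+1}(\sigma t)=\delta_i\wt\psi_i(t)-j.
\]
So the non-zero difference of the two values is multiplied by $\delta_i$. Repeating this gives a contradiction, because $D>1$.

\emph{$\Theta$ is adapted.} Suppose that $\theta,\theta'$ have the same itinerary, are fixed by $\sigma^q$, and have different landing points $z,z'$. Write $\ell=\theta\theta'$. For a marked set containing $z$ and $z'$, let $\Sigma_n(\ell)$ be the set of $w\in Z_n$ such that no hole at $w$ contains both $\theta$ and $\theta'$. This set is linearly ordered from $z$ to $z'$.

By Lemma \ref{lem:arc}, the holes at $w\in\Sigma_{n+1}(\ell)$ containing $\theta$ and $\theta'$ go to the holes at $f(w)$ containing $\sigma\theta$ and $\sigma\theta'$, which are distinct. So $f$ maps $\Sigma_{n+1}(\ell)$ into $\Sigma_n(\sigma\ell)$, weakly preserving order, and only $z,z'$ go to $f(z),f(z')$. This map is injective. Otherwise two consecutive points would have the same image. Their facing sectors belong to one piece, whose image would contain two different sectors at one vertex; this is impossible.

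The same holds for the iterates of $\ell$. So $f^q$ maps $\Sigma_q(\ell)\supset\Sigma_0(\ell)$ injectively and monotonically into $\Sigma_0(\ell)$, and hence fixes each of its points. As the marked set was arbitrary, only finitely many rational points separate $\theta$ from $\theta'$ in this sense, and all are periodic. Let $w$ be the one following $z$.

Let $(a,b)$ be the hole at $z$ containing $\theta'$, and let $e_Z$ be the end containing $a^+$. Its period divides $q$. For large $Z$ it also touches $w$, so $A(e_Z)$ contains a periodic angle $a'$ whose ray lands at $w$. By Lemmas \ref{lem:periodic}(3) and \ref{lem:stable}(1), $e_{Z^*}$ lies in a stable cycle. Let $\psi$ be its map.

The set $A(e_Z)$ lies in the closure of the hole at $w$ that faces $z$, and this hole contains neither $a'$ nor $\theta'$. So Lemma \ref{lem:stable}(2) gives $\psi(a')=\psi(\theta')$, and also $\psi(a)=\psi(\theta)$. By ($*$), $\psi(a)=\psi(a')$. Now Lemma \ref{lem:psi}(2) gives $z=w$, a contradiction.
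\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $E_f$ has the stated properties by Lemma \ref{lem:E}(1). Let $\theta\ne\theta'$ have the same itinerary. If one of them is rational, (1) holds by Lemma \ref{lem:same}(2).

Otherwise $\theta'\in[\theta]$ by Lemma \ref{lem:same}(1), so both rays accumulate in $K(\theta)$. Also $\sigma^n\theta\ne\sigma^n\theta'$ for all $n$, because $\sigma$ is injective on each $I_k$. If $\theta$ has type (W), then $K(\theta)$ is a point by Proposition \ref{prop:wandering}, and (1) holds. If it has type (R), Lemma \ref{lem:E}(2) gives (1) or (3), according as $K(\theta)$ is a point or not. If it has type (S), Proposition \ref{prop:stable}(1), applied to an iterate of $\theta\theta'$, gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(a) Take the portrait of Proposition \ref{prop:exist}. Suppose that an irrational angle $\theta$ has an eventually periodic itinerary. Then two different iterates of $\theta$ have the same itinerary, and so lie in the same class. By Lemma \ref{lem:E}(2), $\theta$ has type (S). So some set $A_i$ of a stable cycle contains two distinct irrational angles with the same itinerary. This contradicts ($*$) and Lemma \ref{lem:psi}(1).

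(b) Let $C_0\subset J_f$ be the countable set of points that are preperiodic, or precritical, or eventually mapped to the landing point of a ray at an endpoint of $\Theta$. Consider a leaf landing outside $C_0$. Its endpoints are irrational, they lie in one class, and they have itineraries. Its images are again leaves landing outside $C_0$. By Proposition \ref{prop:stable}(2), its endpoints do not have type (S), so their class is finite by Lemma \ref{lem:E}(2).

Two such leaves that cross the same chord $\gamma$ of $\Theta$ lie in the same class. Otherwise an edge would separate them, and would cross $\gamma$. Hence only finitely many such leaves cross $\Theta$. Let $C$ consist of $C_0$ and all iterated preimages of their landing points. No image of a leaf landing outside $C$ meets $\Theta$, so its endpoints have the same itinerary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
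Use the portrait of Theorem \ref{thm:exist}(a). Case (3) is excluded, either because $E_f=\emptyset$ or by \cite[Theorem C]{BL02}.
\end{proof}

\section{An infinitely renormalizable example}\label{sec:example}

We use the iterated satellite bifurcations of Douady and S\o rensen \cite{So00,Mi00b}. The non-landing rays obtained there accumulate at the critical fiber, so they have no itinerary. The move (B) below takes our rays off the backward orbit of this fiber.

Let $f_c(z)=z^2+c$. We first state the standard facts on tuning that we need \cite{DH84,Do86,Mi00a}. A \emph{stage} consists of a hyperbolic component $H$ of period $P\ge2$, with root $c$, and a periodic bounded Fatou component $U$ of $f_c$. The return map $F=f_c^P$ on the Jordan domain $U$ is conformally conjugate to $(3z^2+1)/(z^2+3)$ on the disk. Let $o\in U$ be its critical point and $\beta\in\partial U$ its parabolic fixed point. Let $k<P$ be the integer with $f_c^k(o)=0$.

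For a dyadic internal angle $t$, let $\alpha^-(t)$ and $\alpha^+(t)$ be the external angles of the two rays that support $U$ at the point with this internal angle; $t=0$ corresponds to $\beta$. The \emph{windows} of $U$ are the arcs $[\alpha^+(0),\alpha^-(\frac12)]$ and $[\alpha^+(\frac12),\alpha^-(0)]$. The four rays at their endpoints bound a strip containing $U$. The \emph{root edge} $\alpha^-(0)\alpha^+(0)$ and its images are edges for all parameters in the small Mandelbrot set $\mc M_H$.

Let $q\ge3$, and let $c'$ be the root of the satellite of $H$ with rotation number $\pm1/q$. For $f_{c'}$, the component $U$ is replaced by $q$ components attached at a parabolic point $\beta'$, and the internal angles are divided as for the $\pm1/q$ rabbit. As $q\to\infty$, $c'\to c$ and $\beta'\to\beta$. We pass to a new stage $U'$ by one of three moves.
\begin{enumerate}
\item[(A$^\pm$)] $U'$ is the component containing the continuation of $o$. Then $k'=k$. As $q\to\infty$, $o'\to o$, and the windows shrink to $\alpha^\pm(0)$ and $\alpha^\pm(\frac12)$.
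\item[(B)] The sign is $+$, and $U'$ is the one of the $q$ components that is mapped by $f_{c'}^P$ onto the component chosen in (A$^+$). Then $k'=k+P$. As $q\to\infty$, $o'$ approaches the two preimages of $o$ under $F|_U$, and the windows shrink to $\alpha^+(\frac14)$ and $\alpha^+(\frac12)$.
\end{enumerate}
Indeed, put $N=2^q-1$. In internal angles, the new windows are $[\frac1{2N},\frac1N]+\{0,\frac12\}$ for (A$^+$), their mirror images for (A$^-$), and $[\frac1{4N},\frac1{2N}]+\{\frac14,\frac12\}$ for (B). So each old window contains one new window in its interior.

Finally, the point of given positive potential on $R_c(t)$ depends continuously on $t$ and on $c$ in the Mandelbrot set. Since $q$ may be taken arbitrarily large, any open condition on the parameter and on the two angles to which the windows shrink can be preserved through all later moves and in the limit.

\begin{lem}\label{lem:B}
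Let $\epsilon>0$. From any stage one can make finitely many moves \textup{(A$^+$)} and then one move \textup{(B)}, each with $q$ as large as desired, so that $o$ moves by less than $\epsilon$ in total.
\end{lem}
\begin{proof}
Make moves (A$^+$) whose displacements of $o$ have sum less than $\epsilon/2$. We claim that $\operatorname{dist}(o,\partial U)$ becomes arbitrarily small. Otherwise, the filled Julia set of a limit parameter would contain a disk. But this parameter lies in all the nested sets $\mc M_H$, so all its cycles are repelling and its filled Julia set has empty interior.

The two preimages of $o$ lie at a universal hyperbolic distance from $o$ in $U$. By Koebe's theorem they are within a universal multiple of $\operatorname{dist}(o,\partial U)$ from $o$. So at a suitable stage a move (B) displaces $o$ by less than $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
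Start with $c=-3/4$ and the component $U\ni0$, so that $o=0$ and $\beta=-1/2$. We choose the moves so that the parameters converge, and so that $o$ and $\beta$ each move by less than $1/20$ in total. For $n=1,2,\dots$ we make the following moves.

(i) By a move (A$^+$), make the windows so short that the two arcs of the equipotential $G=1/n$ over them have diameter less than $1/20$. The part of the strip below this equipotential contains $o$, so its boundary has a point at distance more than $2/5$ from $-1/2$. Hence one of the four rays has a point of potential at most $1/n$ at distance more than $1/3$ from $-1/2$. By a move (A$^+$) or (A$^-$), make one window shrink toward the angle of this ray, and preserve this property.

(ii) Each window has an endpoint whose ray lands at $\beta$. For each of the two nested sequences of windows in turn, use (A$^+$) or (A$^-$) to make the window shrink toward that endpoint. Preserve the property that the ray has a point of potential less than $1/n$ within $1/10$ of $-1/2$.

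(iii) Apply Lemma \ref{lem:B}.

At every move, the windows shrink toward two angles whose rays land at different points of $\partial U$. Since $f_c^k$ is injective on $\ol U$, these angles have different images under $\sigma^k$. We preserve this open condition as well.

In the limit we obtain a parameter $c$ in all the sets $\mc M_H$, and two angles $\theta,\theta'$. By (ii), both rays come within $1/10$ of $-1/2$ at arbitrarily small potentials. By (i), one of them is also at distance at least $1/3$ from $-1/2$ at arbitrarily small potentials. This ray does not land. By (iii), $k\to\infty$, so $\sigma^j\theta\ne\sigma^j\theta'$ for all $j$.

It remains to compare itineraries. At each stage consider the critical Fatou component $f^k(U)$. Its windows are antipodal, they are strictly nested from stage to stage, and they shrink to the endpoints of a diameter $\gamma$. Its root edge and the antipodal chord are edges of $f_c$, and they approach $\gamma$ from both sides. Any other diameter crosses some of them. So $\gamma$ is the only possible compatible portrait, and it is adapted by Theorem \ref{thm:exist}(a).

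Each chord $\sigma^j(\theta\theta')$ is a limit of images of root edges, so it crosses no edge. It differs from $\gamma$, because it is not critical. If it met $\gamma$, it would cross the edges close to $\gamma$ on one side. So it is disjoint from $\gamma$ for every $j$, and $\theta,\theta'$ have the same itinerary.
\end{proof}

\end{document}
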